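\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The local pressure formula from one test function]{The local formula for the hydrodynamic pressure from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Constantin's local formula for the pressure of an incompressible fluid by inserting one explicit test function in the pressure equation. The only computation is a product rule. Neither the velocity nor the pressure is differentiated, so the proof also covers weak solutions. As an application, we recover the doubled H\"older regularity of the pressure.
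\end{abstract}

\maketitle

\section{Introduction}
We give a short proof of the local formula for the pressure found by Constantin \cite[Theorem 1]{C1}. The formula concerns solutions of
\begin{equation}\label{peq}
-\Delta p=\pa_i\pa_j(u_iu_j),\qquad \na\cdot u=0
\end{equation}
in an open set $\Omega\subset\R^3$, with repeated indices summed. It reads
\[
p(x)=\beta(x,r)+\pi(x,r),
\]
where $\beta$ is an average of $p$ on the shell $r<|y-x|<2r$, and $\pi$ is an explicit integral over $|z|<2r$ of a quadratic form in the increments $u(x+z)-u(x)$.

The proof consists in testing \eqref{peq} with the function whose gradient is
\[
w\Big(\frac{|z|}{r}\Big)\,\frac{z}{\max(|z|,\eps)^3}.
\]
Up to a constant, this is the gravitational field of a homogeneous ball of radius $\eps$, multiplied by a piecewise linear cutoff $w$. The point is to cut off the field rather than its potential, which is allowed because every radial field is a gradient. Inside the small ball, the derivative of the field is a multiple of the identity, and this produces $p(x)$ as $\eps\to0$. Outside, the derivative is exactly the kernel of $-4\pi\,\pi(x,r)$, and its trace is the corresponding kernel for $\beta$.

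The argument in \cite{C1} goes through a differential equation in $r$ for spherical averages. That equation rests on six integration by parts identities on the sphere, checked in polar coordinates in an appendix. It is integrated in the radius, and the outcome is then averaged in the radius. None of these steps is needed here. The formula is used again in \cite{C2}, which refers to \cite{C1} for the proof. A slight generalization is derived in a note of Drivas \cite{D}. We have seen only the beginning of that note, so we cannot compare its proof with ours and claim no priority over it.

The tools we use are classical. Localizing the Newtonian potential is the basis of the pressure decomposition in \cite{CKN}. Identities between radially weighted integrals of the pressure and of the velocity appear in the work of Seregin and \v Sver\'ak \cite{SS} and of Chae \cite{Ch}. The method of \cite{Ch}, which tests the equations with gradients of radial functions to prove Liouville theorems, is the closest to ours. What we add is the choice of test function that gives the local formula in one step.

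Section 2 contains the computation. In Section 3 we let $\eps\to0$, which finishes the proof of the formula, and we deduce bounds for $\beta$ and $\pi$. Section 4 treats H\"older continuous velocities. The proof of the formula consists of Lemma \ref{lem} and the few lines following Theorem \ref{main}. Statements of \cite{C1} are numbered as in its arXiv version.

\section{Averages on balls}
Throughout, $u\in L^2_{loc}(\Omega)^3$ and $p\in L^1_{loc}(\Omega)$ solve \eqref{peq} in the sense of distributions, and $\fint$ is the mean value. We write
\[
\xi=\frac{z}{|z|},\qquad \sigma_{ij}=3\xi_i\xi_j-\delta_{ij},\qquad
w(\lambda)=\min\{1,(2-\lambda)_+\},
\]
and $\chi_r$ is the indicator function of the shell $r<|z|<2r$. With $\overline p(x,\rho)$ the mean of $p$ on the sphere $|y-x|=\rho$, we set
\begin{equation}\label{beta}
\beta(x,r)=\frac1r\int_r^{2r}\overline p(x,\rho)\,d\rho
=\frac1{4\pi}\int\frac{\chi_r(z)}{r|z|^2}\,p(x+z)\,dz
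\end{equation}
and
\begin{equation}\label{K}
K^r_{ij}(z)=\frac1{4\pi}\left[\frac{\chi_r(z)}{r|z|^2}\,\xi_i\xi_j
+w\Big(\frac{|z|}r\Big)\frac{\sigma_{ij}}{|z|^3}\right].
\end{equation}

\begin{lemma}\label{lem}
Let $\overline{B(x,2r)}\subset\Omega$, $0<\eps<r$ and $v\in\R^3$. Put $U(z)=u(x+z)-v$. Then
\begin{equation}\label{id}
\fint_{|z|<\eps}\Big(p(x+z)+\frac13|U|^2\Big)dz
=\beta(x,r)+\int_{|z|>\eps}K^r_{ij}U_iU_j\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Since $\pa_i\pa_j(u_iv_j)=v\cdot\na(\na\cdot u)=0$, subtracting $v$ from $u$ does not change \eqref{peq}. Thus
\begin{equation}\label{weak}
\int\big(p(x+z)\,\delta_{ij}+U_iU_j\big)\,\pa_i\pa_j\phi\;dz=0
\end{equation}
for smooth $\phi$ with compact support in $\Omega-x$. It is enough that $\na\phi$ be Lipschitz, because the second derivatives of the mollifications of $\phi$ then converge boundedly almost everywhere. We take
\[
\phi(z)=\frac1{4\pi}\int_{|z|}^{\infty}\frac{w(\rho/r)\,\rho\,d\rho}{\max(\rho,\eps)^3},
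\qquad
\na\phi=-\frac{w(|z|/r)\,z}{4\pi\max(|z|,\eps)^3}.
\]
This function vanishes for $|z|\ge2r$, and its gradient is Lipschitz. Because $\pa_j(z_i|z|^{-3})=-\sigma_{ij}|z|^{-3}$ and $\pa_j[w(|z|/r)]=-\chi_r\xi_j/r$, the product rule gives, almost everywhere,
\[
\pa_i\pa_j\phi=-\frac{\delta_{ij}}{4\pi\eps^3}\quad\text{for }|z|<\eps,
\qquad
\pa_i\pa_j\phi=K^r_{ij}\quad\text{for }|z|>\eps.
\]
Finally $\sigma_{ii}=0$, so the trace of $K^r$ is the kernel in \eqref{beta}. Hence \eqref{weak} is \eqref{id}.
\end{proof}

\section{Representation and bounds}
We choose $v=u(x)$ and shrink the ball.

\begin{thm}\label{main}
Let $\overline{B(x,2r)}\subset\Omega$ and $U(z)=u(x+z)-u(x)$. Assume that $x$ is a Lebesgue point of $p$ and that $|U|^2|z|^{-3}$ is integrable on $|z|<2r$. Then
\begin{equation}\label{formula}
p(x)=\beta(x,r)+\pi(x,r),
\end{equation}
where $\beta$ is given by \eqref{beta} and
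\begin{equation}\label{pi}
\begin{split}
\pi(x,r)={}&\frac1{4\pi r}\int_{r\le|z|\le2r}\frac{(\xi\cdot U)^2}{|z|^2}\,dz\\
&+\frac1{4\pi}\int_{|z|\le2r}w\Big(\frac{|z|}r\Big)\frac{\sigma_{ij}}{|z|^3}\,U_iU_j\,dz .
\end{split}
\end{equation}
In particular, if $\Omega=\R^3$ and $u\in C^2(\R^3)^3$, then \eqref{formula} holds for all $x$ and all $r>0$.
\end{thm}

\begin{proof}
Let $\eps\to0$ in \eqref{id}. The mean of $p$ tends to $p(x)$. The mean of $|U|^2$ is at most $\int_{|z|<\eps}|U|^2|z|^{-3}dz$, which tends to zero. The last integral tends to $\int K^r_{ij}U_iU_j\,dz=\pi(x,r)$ by dominated convergence. If $u\in C^2$, the hypotheses hold at every point: $U=O(|z|)$, and $p$ is continuous because $\Delta p$ is.
\end{proof}

The last assertion is Theorem 1 of \cite{C1}. The condition $u\in L^2(\R^3)$ imposed there is not needed.

\begin{rem}
The same proof works in $\R^d$, $d\ge2$. One replaces $3$ by $d$, $4\pi$ by the area of the unit sphere, and $|z|^2$ by $|z|^{d-1}$ in the denominators.
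\end{rem}

\begin{rem}
The intermediate formulas of \cite{C1} come from the same computation. Let $u$ and $p$ be continuous, and let the cutoff fall linearly from $1$ to $0$ between the radii $r$ and $r+\delta$. As $\delta\to0$, \eqref{id} becomes
\[
\fint_{|z|<\eps}\Big(p(x+z)+\frac13|U|^2\Big)dz
=b(x,r)+\int_\eps^r\frac{d\rho}{\rho}\fint_{|z|=\rho}\sigma_{ij}U_iU_j\,dS,
\]
where $b(x,r)=\overline p(x,r)+\fint_{|z|=r}(\xi\cdot U)^2dS$. Differentiating in $r$ gives the monotonicity equation \cite[Lemma 1]{C1}, and letting $\eps\to0$ gives \cite[Lemma 2]{C1}. Letting $\eps\to r$ shows that $b(x,r)$ is just the mean of $p+\frac13|u-v|^2$ on $B(x,r)$.
\end{rem}

From now on $\Omega=\R^3$. The left side of \eqref{id} does not depend on $r$. Subtracting the identities for two radii $r<R$, we find that
\begin{equation}\label{two}
\beta(x,r)-\beta(x,R)=\int_{|z|>r}\big(K^R_{ij}-K^r_{ij}\big)U_iU_j\,dz
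\end{equation}
for every $x$ and every $v$. Since $\sigma$ has eigenvalues $2,-1,-1$, we also have
\begin{equation}\label{Kb}
|K^r_{ij}(z)a_ia_j|\le\frac{3|a|^2}{4\pi|z|^3},\qquad a\in\R^3.
\end{equation}
The basic bounds of \cite{C1} follow.

\begin{prop}\label{bounds}
Let $u\in L^2(\R^3)^3$ and $p\in L^s(\R^3)$ for some $1\le s<\infty$. Then, for all $x$ and $1\le q\le\infty$,
\[
|\beta(x,r)|\le\frac{3}{4\pi r^3}\|u\|_{L^2}^2,\qquad
|\beta(x,r)|\le\frac{3}{\pi r}\|\na u\|_{L^2}^2,
\]
\[
\|\pi(\cdot,r)\|_{L^q}\le6r^2\|\na u\|_{L^{2q}}^2,
\]
whenever the right sides are finite.
\end{prop}

\begin{proof}
H\"older's inequality shows that $\beta(x,R)\to0$ as $R\to\infty$. We take $v=0$ in \eqref{two} and pass to this limit, using \eqref{Kb} for domination:
\[
\beta(x,r)=\frac1{4\pi}\int_{|z|>r}
\left[\Big(1-w\Big(\frac{|z|}{r}\Big)\Big)\frac{\sigma_{ij}}{|z|^3}
-\frac{\chi_r\,\xi_i\xi_j}{r|z|^2}\right](u_iu_j)(x+z)\,dz.
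\]
The matrix in brackets has norm at most $3r^{-1}|z|^{-2}\le3r^{-3}$. This gives the first bound. It also gives the second, by Hardy's inequality $\int|u(x+z)|^2|z|^{-2}dz\le4\|\na u\|_{L^2}^2$. The third follows from \eqref{Kb}, Minkowski's inequality and $\|u(\cdot+z)-u\|_{L^{2q}}\le|z|\,\|\na u\|_{L^{2q}}$.
\end{proof}

In particular, if $u\in H^1(\R^3)^3$, the last estimate with $q=1$, applied to $\int_{|z|<2r}|U|^2|z|^{-3}dz$, shows that the hypotheses of Theorem \ref{main} hold for almost every $x$.

\section{Application}
We conclude with the H\"older estimate of \cite[Theorem 3]{C1}. As reported there, Isett \cite{I} proved such an estimate by Littlewood--Paley theory, and Silvestre had an unpublished proof. Sharper statements for $\alpha\ge\frac12$ are in \cite{DLS1,DLS2}. The argument below is a dyadic decomposition in the spirit of \cite{I}, carried out in physical space with \eqref{two}.

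\begin{thm}\label{holder}
Let $0<\alpha<1$, let $u\in(L^2\cap C^\alpha)(\R^3)^3$ be divergence-free, and let $p$ be the solution of \eqref{peq} in $L^2(\R^3)$. Put $M=\|u\|_{L^\infty}+[u]_{C^\alpha}$. Then $p$ has a continuous representative with $\|p\|_{L^\infty}\le C_\alpha(\|u\|_{L^2}^2+M^2)$, and for $0<h=|x-y|\le\frac12$,
\[
|p(x)-p(y)|\le C_\alpha M^2
\begin{cases}
h^{2\alpha},&\alpha<\frac12,\\
h\log(1/h),&\alpha=\frac12,\\
h,&\alpha>\frac12.
\end{cases}
\]
\end{thm}

\begin{proof}
By \eqref{Kb}, $|\pi(x,r)|\le C_\alpha M^2r^{2\alpha}$. Theorem \ref{main} and Proposition \ref{bounds} with $r=1$ give the bound on $\|p\|_{L^\infty}$. They also show that, at Lebesgue points of $p$, $\beta(x,r)$ tends to $p(x)$ as $r\to0$ and to $0$ as $r\to\infty$. Therefore
\[
p(x)=\sum_{r\in2^{\mathbb Z}}d_r(x),\qquad d_r(x)=\beta(x,r)-\beta(x,2r).
\]
By \eqref{two} and scaling, for any $v\in\R^3$,
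\[
d_r(x)=r^{-3}\int L_{ij}\Big(\frac{z-x}{r}\Big)(u_i(z)-v_i)(u_j(z)-v_j)\,dz,
\]
where $L=K^2-K^1$. This kernel is supported in $1\le|z|\le4$, and it is bounded and Lipschitz on each of the shells $1<|z|<2$ and $2<|z|<4$. Hence $\|L(\cdot+a)-L\|_{L^1}\le C|a|$ for $|a|\le1$.

If $r\ge h$, we use the same vector $v=u(x)$ for $d_r(x)$ and $d_r(y)$, and subtract the kernels. Both integrals are over $|z-x|\le5r$. If $r<h$, we bound the two terms separately, with $v=u(x)$ and $v=u(y)$. In both cases
\[
|d_r(x)-d_r(y)|\le CM^2\min(1,h/r)\min(1,r^{2\alpha}).
\]
Summing over dyadic $r$, we obtain
\[
|p(x)-p(y)|\le C_\alpha M^2\Big(h^{2\alpha}+h\sum_{h\le r\le1}r^{2\alpha-1}+h\Big).
\]
The remaining geometric sum gives the three cases at Lebesgue points, and the estimate extends to all points by continuity.
\end{proof}

For a Navier--Stokes solution in $L^\infty(0,T;L^2)\cap L^{2q}(0,T;C^\alpha)$, we apply Theorem \ref{holder} at almost every time. It places the pressure in $L^q(0,T;X)$, where $X$ is $C^{2\alpha}$, the log-Lipschitz class or the Lipschitz class, according as $\alpha<\frac12$, $\alpha=\frac12$ or $\alpha>\frac12$.

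\end{document}
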